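\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{theoAlph}{Theorem}
\renewcommand{\thetheoAlph}{\Alph{theoAlph}}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\bE}{\overline{\mathcal E}}
\newcommand{\oE}{\overline E}
\newcommand{\R}{\check R}
\newcommand{\B}{\mathbf B}
\newcommand{\one}{\mathbf 1}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\im}{Im}

\title{Irreducible representations of the Baxter--Belavin algebra at points of finite order}
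\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the finite-dimensional irreducible solutions of the $RLL$ relation for Belavin's elliptic $R$-matrix, in every rank and for every nonzero crossing parameter of finite order. This includes Baxter's eight-vertex model. A solution is described by a meromorphic automorphism of a stable bundle on an isogenous elliptic curve, together with a lift of its Smith divisors along the isogeny. No genericity assumption and no bound on the number of poles are needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Belavin's $R$-matrix $\R^B$ \cite{Bel81} is an elliptic solution of the Yang--Baxter equation on $\C^n\ot\C^n$. For $n=2$ it is the $R$-matrix of the eight-vertex model \cite{Bax72}. An \emph{$L$-operator} is a finite-dimensional space $M$ with a meromorphic, generically invertible map $L(\xi):\C^n\ot M\to M\ot\C^n$ such that
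\begin{equation}\label{ordRLL}
\R^B_{23}(\xi_1/\xi_2)\,L_{12}(\xi_1)L_{23}(\xi_2)=L_{12}(\xi_2)L_{23}(\xi_1)\,\R^B_{12}(\xi_1/\xi_2).
\end{equation}
These are the representations of the Baxter--Belavin algebra. The problem of finding them goes back to Sklyanin \cite{Skl83} and Cherednik \cite{Che85}.

When the crossing parameter has finite order, continuous families of cyclic $L$-operators appear, see \cite{HY90} and the construction of \cite{Has93}. Highest weight theory does not apply to them directly, since $\R^B$ has only a finite symmetry group. For $n=2$ the $L$-operators with a single simple pole are modules over the four-dimensional Sklyanin algebra, whose simple modules at points of finite order are studied in \cite{Smi18}, \cite{WWY21}. Also for $n=2$, Belavin and Jimbo \cite{BJ03} found the additional central elements that exist at these points. The comparison with Felder's dynamical quantum group in \cite{ES98} and the classification of dynamical weight modules in \cite{GTL17} both assume infinite order.

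The closest earlier results concern the trigonometric degeneration. Tarasov \cite{Tar93} described the \emph{generic} irreducible representations at a root of unity in terms of a classical matrix of averages and the quantum determinant. Beck and Kac \cite{BK96} determined which central characters occur for quantum loop algebras. To our knowledge, the elliptic $L$-operators at points of finite order have not been classified, even for $n=2$. In this work we classify them for all $n$. We do not compute their dimensions.

\subsection{Classification of $L$-operators}
Let $E=\C^\times/p^\Z$ with $0<|p|<1$, and write the crossing parameter multiplicatively as $\zeta$. After a change of basis in the period lattice, a point of finite order is given by a root of unity $\zeta$. Let $\ell$ be the order of $q=\zeta^n$. We assume $\ell\geq2$, as the $R$-matrix is constant when $q=1$. Consider the isogeny
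$$
\pi:E\to\oE=\C^\times/p^{\ell\Z},\qquad z\mapsto z^\ell,
$$
and the stable bundle $\bE$ on $\oE$ of rank $n$ and degree $-1$ defined in Section \ref{frob-sect}.

Let $\cL$ be a meromorphic automorphism of $\bE$. The exponents of its Smith normal forms at all points of $\oE$ form divisors $s_1\leq\dots\leq s_n$. A \emph{lift} for $\cL$ is a tuple $\alpha=(\alpha_1,\dots,\alpha_n)$ of divisors on $E$ with $\pi_*\alpha_i=s_i$. Put
$$
\delta(\alpha)=\sum_{i=1}^n q^{i-n}\cdot\alpha_i,
$$
where $q^{i-n}$ acts by translation.

Every irreducible $L$-operator becomes \emph{elliptic}, that is, quasi-periodic with respect to the Heisenberg group, after multiplication by a scalar function (Lemma \ref{automatic}). So it is enough to classify the elliptic ones.

\begin{theoAlph}[Theorem \ref{ordTheo} in the text]\label{A}
Irreducible elliptic $L$-operators, up to isomorphism and a constant factor, are in bijection with pairs $(\cL,\alpha)$, where $\cL$ is a meromorphic automorphism of $\bE$ and $\alpha$ is a lift for $\cL$ such that $\delta(\alpha)$ is principal. Here $\cL$ is taken up to a constant factor and up to conjugation by powers of an explicit Heisenberg element $\sigma$. We have $\sigma=1$ when the order of $\zeta$ is prime to $n$.
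\end{theoAlph}

\subsection{Modules with heights}
We deduce Theorem \ref{A} from a graded version, in which the condition on $\delta(\alpha)$ and all identifications disappear. We call the graded objects \emph{$\B$-modules}, see Section \ref{mod-sect}.

\begin{theoAlph}[Theorem \ref{mainTheo} in the text]\label{B}
Simple $\B$-modules are in bijection with pairs $(\cL,\alpha)$, where $\cL$ is a meromorphic automorphism of $\bE$ and $\alpha$ is an arbitrary lift for $\cL$.
\end{theoAlph}

The proof uses $L$-operators that connect two different $R$-matrices. The simplest ones carry a single zero or a single pole, and they connect Belavin's $R$-matrix with a face model. We tensor a simple module $V$ on both sides with chains of such factors, chosen so that their singularities avoid those of $V$ and so that $\cL$ becomes diagonal. The result has a highest weight theory, and $\alpha$ is the part of a highest weight lying over the singularities of $V$. Most of the work goes into showing that $\alpha$ does not depend on the chains and determines $V$. The chains play the role that the quantum coadjoint action plays in \cite{DCK90}.

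\subsection{Layout of the paper}
Section \ref{mod-sect} introduces vertex and face systems and their modules. In Section \ref{frob-sect} we construct the Frobenius map $V\mapsto\cL$. Section \ref{hw-sect} contains the highest weight theory. In Section \ref{loc-sect} we study tensor products of modules with disjoint singularities. Theorems \ref{A} and \ref{B} are proved in Section \ref{class-sect}.

\subsection{Notation}
We fix $n\geq2$ and set $\theta(x)=\prod_{j\geq0}(1-p^jx)(1-p^{j+1}/x)$, so that $\theta(px)=\theta(1/x)=-x^{-1}\theta(x)$. Let $\Theta(c)$ be the $n$-dimensional space of holomorphic functions on $\C^\times$ with $f(px)=c(-x)^{-n}f(x)$. Its elements are the multiples of the products $\prod_{i=1}^n\theta(x/a_i)$ with $\prod_ia_i=c$. A bar means that $p$ is replaced by $p^\ell$, so $\prod_{j=0}^{\ell-1}\theta(q^jx)=\overline\theta(x^\ell)$.

The standard basis of $\Z^n$ is $e_1,\dots,e_n$. For $\lambda\in(\C^\times)^n$ we put $\Pi\lambda=\lambda_1\cdots\lambda_n$. The letter $S$ always denotes a finite subset of $\oE$, and ``over $S$'' means ``at the points of $\pi^{-1}(S)$''. We write $X\leq M$ if $X$ is a composition factor of $M$.

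\section{$R$-matrices and their modules}\label{mod-sect}

In this section we realize the vertex and face $R$-matrices as restrictions of one operator, following \cite{SU92}, \cite{FP94}, \cite{Shi95}. We then define the modules used in the rest of the paper.

\subsection{Vertex and face systems}
Consider the operator on functions of two variables
$$
(\R(u)F)(x,y)=\beta(u,y/x)F(x,y)+\gamma(x/y)F(y,x),\qquad
\beta(u,t)=\frac{\theta(q)\theta(ut)}{\theta(u)\theta(t)},\quad \gamma(t)=\frac{\theta(qt)}{\theta(t)}.
$$
By \cite{SU92} it satisfies $\R_{23}(u)\R_{12}(uu')\R_{23}(u')=\R_{12}(u')\R_{23}(uu')\R_{12}(u)$. The addition formula gives $\R(u)\R(1/u)=\gamma(u)\gamma(1/u)$. Directly from the definition,
\begin{equation}\label{special}
\begin{gathered}
\R(q^{-1})F=\gamma(x/y)\big(F(y,x)-F(x,y)\big),\qquad \R(q)F\text{ is symmetric},\\
(\R(u)F)(x,qx)=\gamma(u)F(x,qx).
\end{gathered}
\end{equation}

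A \emph{system} is a finite directed graph with a vector bundle on $E$ attached to each arrow. The vertices of the graph are called \emph{heights}. We use two kinds of systems.

\begin{itemize}
\item A \emph{vertex system} has heights $c\in c_0q^\Z$ and arrows $c\to qc$. The bundle $\cE^c$ on such an arrow has fiber $\Theta(c/z)$ at $z$, and the fibers at $z$ and $pz$ are glued by $f(x)\mapsto x^{-1}f(x)$. The system with $c_0=1$ is denoted by $\B$.
\item A \emph{face system} has heights $\lambda\in\lambda^0q^{\Z^n}$, where the points $(\lambda_i^0)^\ell\in\oE$ are distinct, and arrows $[i]:\lambda\to\lambda q^{e_i}$. Such an arrow has \emph{position} $\lambda_i$ and carries the line bundle $\cO_{\lambda_i}$. Here $\cO_t$ is obtained by gluing the fibers $\C$ at $z$ and $pz$ by $t^{-1}$.
\end{itemize}

Evaluation at $x=t$ is a bundle map $\cE^c\to\cO_t$. The antisymmetric part of $\Theta(c/z)^{\ot n}$ is spanned by
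\begin{equation}\label{vander}
\omega_c(z;x_1,\dots,x_n)=\theta(zx_1\cdots x_n/c)\prod_{i<j}x_j\theta(x_i/x_j).
\end{equation}

\begin{lem}\label{stable}
The bundle $\cE^c$ is stable of degree $-1$, and it determines $c$ modulo $p^\Z$.
\end{lem}
\begin{proof}
By \eqref{vander}, for generic $\lambda$ the map $\cE^c\to\bigoplus_i\cO_{\lambda_i}$ is injective, with cokernel of length one at $z=c/\Pi\lambda$. This gives the degree and the determinant. A subsheaf of degree $\geq0$ must be a sum of some of the $\cO_{\lambda_i}$ for every generic $\lambda$, so it is zero.
\end{proof}

Let $\cE_z$ be the sum of the fibers at $z$ over all arrows of a system. All our spaces are graded by a left and a right height. Unless stated otherwise, $\ot$ is the tensor product in which adjacent heights are required to match.

Fix the left height. In a vertex system, an element of $\cE_{z_1}\ot\dots\ot\cE_{z_d}$ is a theta function of $d$ variables. In a face system it is a combination of words $[i_1,\dots,i_d]$, which we view as a function on the sequences of their positions. In both cases $\R$ defines a meromorphic map of bundles
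$$
\R(z/w):\cE_z\ot\cE_w\to\cE_w\ot\cE_z .
$$
For vertex systems this follows by comparing multipliers, see \cite[Proposition 1]{FP94}. For face systems it follows from \eqref{special}, and we obtain the weights of \cite{JMO87}:
\begin{equation}\label{faceR}
\R(u)[i,k]=\beta_{ik}[i,k]+\gamma_{ik}[k,i].
\end{equation}
Here $\beta_{ii}=\gamma(u)$ and $\gamma_{ii}=0$, while $\beta_{ik}=\beta(u,\lambda_k/\lambda_i)$ and $\gamma_{ik}=\gamma(\lambda_k/\lambda_i)$ for $i\neq k$. Note that for $i\neq k$ the weight $\gamma_{ik}$ is nonzero and independent of $u$.

\subsection{Modules}
A \emph{module} from a system $\cE$ to a system $\cE'$ is a finite-dimensional space $M=\bigoplus M(\lambda,\mu)$, graded by the heights of the two systems, with a meromorphic bundle map $L(z):\cE_z\ot M\to M\ot\cE'_z$. We require that $L$ preserves the outer heights, is generically invertible, and satisfies
\begin{equation}\label{RLL}
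\R_{23}(z/w)L_{12}(z)L_{23}(w)=L_{12}(w)L_{23}(z)\R_{12}(z/w).
\end{equation}
A \emph{$\B$-module} is a module from $\B$ to itself. We call $M$ \emph{regular on $S$} if $L^{\pm1}$ are holomorphic over $S$, and \emph{regular off $S$} if they are holomorphic at all other points.

The source and the target of $L(z)$ both have dimension $n\dim M$. Hence subquotients of modules are modules, and they inherit regularity. Composing the maps $L$ defines an exact tensor product $M\ot M'$, with unit $\one$ having one basis vector at each $(\lambda,\lambda)$. We will often use the following consequence of exactness: a simple submodule of $A\ot M\ot B$ embeds in $A\ot X\ot B$ for some $X\leq M$.

The \emph{vector module} $\cE_w$ is defined by $L(z)=\R(z/w)$. It is regular off $\{\pi(w)\}$. Relation \eqref{RLL} says that
\begin{equation}\label{commute}
L(w):\cE_w\ot M\to M\ot\cE'_w
\end{equation}
is a morphism of modules. It is an isomorphism if $M$ is regular on $\{\pi(w)\}$. Traces of products of entries depend continuously on $w$, so the two sides of \eqref{commute} have the same composition factors for \emph{every} $w$.

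We write $L^{(d)}$ for the iterated map $\cE_{z_1}\ot\dots\ot\cE_{z_d}\ot M\to M\ot\cE'_{z_1}\ot\dots\ot\cE'_{z_d}$. The \emph{exterior power} $\Lambda^k_w$ is the quotient of $\cE_w\ot\cE_{qw}\ot\dots\ot\cE_{q^{k-1}w}$ by the kernels of the morphisms $\R_{j,j+1}(q^{-1})$, \emph{cf.} \cite{FV97}. By \eqref{special} it is the usual exterior power at each left height. The map $L^{(k)}$ induces an isomorphism $\Lambda^k_w\ot M\cong M\ot\Lambda^k_w$ when $M$ is regular on $\{\pi(w)\}$.

A \emph{face module} is a module between two face systems. For such a module we write $L(z)([i]\ot v)=\sum_jL_{ij}(z)v\ot[j]$. The operator $L_{ij}$ shifts the left height by $q^{-e_i}$ and the right height by $q^{-e_j}$. On a tensor product it acts as $\sum_kL_{ik}\ot L_{kj}$. Relation \eqref{RLL} reads
\begin{equation}\label{components}
\beta'_{jl}L_{ij}(z)L_{kl}(w)+\gamma'_{lj}L_{il}(z)L_{kj}(w)=\beta_{ik}L_{ij}(w)L_{kl}(z)+\gamma_{ik}L_{kj}(w)L_{il}(z),
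\end{equation}
where the unprimed and primed weights are evaluated at the left and right heights of the result. In particular, $L_{ij}(z)$ and $L_{ij}(w)$ commute.

\subsection{Elementary modules}
Fix a vertex system and a face system, and let $a$ be such that the numbers $a\Pi\lambda$ are vertex heights. There are $\ell$ choices of $a$. We use three kinds of \emph{elementary modules}.

\begin{itemize}
\item The module $\phi_a$ goes from the vertex system to the face system. It has basis $v_\mu\in\phi_a(a\Pi\mu,\mu)$, and
$$L(f\ot v_\nu)=\sum_if(\nu_i/q)\,v_{\nu q^{-e_i}}\ot[i].$$
\item The module $\psi_a$ goes from the face system to the vertex system. It has basis $v^*_\lambda\in\psi_a(\lambda,a\Pi\lambda)$, and
$$L^{-1}(v^*_\lambda\ot f)=\sum_if(\lambda_i)\,[i]\ot v^*_{\lambda q^{e_i}}.$$
\item For $t\in(\C^\times)^n$ the face module $\one_t$ is obtained from $\one$ by multiplying $L_{ii}$ by $t_i$.
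\end{itemize}

Relation \eqref{RLL} holds for $\phi_a$ and $\psi_a$ because $(L^{(2)})^{\pm1}$ restricts a function $F(x,y)$ to pairs of positions. By \eqref{vander} both modules are regular off $\{\pi(a)\}$. They are the intertwining vectors of the vertex-face correspondence, and $\phi_a\ot\psi_b$ is Hasegawa's $L$-operator \cite{Has93} restricted to a finite orbit.

An \emph{$S$-chain} is a tensor product of elementary modules, each of which is regular on $S$.

\section{The Frobenius map}\label{frob-sect}

Here we attach to each module a meromorphic map of bundles on $\oE$. It is the elliptic analogue of the matrix of averages in \cite{Tar93}; for $n=2$ compare \cite{BJ03}. We then show that every such map comes from a chain.

\subsection{Construction}
Replacing $p,c,\lambda$ by $p^\ell,c^\ell,\lambda^\ell$, we attach to each system a single bundle $\bE$ on $\oE$. Its fiber at $u$ is $\overline\Theta(c^\ell/u)$ for a vertex system, and $\bE=\bigoplus_i\overline\cO_{\lambda_i^\ell}$ for a face system.

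Let $\Gamma_z\subset\cE_z\ot\cE_{qz}\ot\dots\ot\cE_{q^{\ell-1}z}$ be the joint kernel of the operators $\R_{j,j+1}(q^{-1})$. It consists of the symmetric functions. Put
$$
(\rho F)(x^\ell)=F(x,qx,\dots,q^{\ell-1}x).
$$
For each left height, $\rho$ maps $\Gamma_z$ onto $\bE_{z^\ell}$. In the face case $\rho$ extracts the coefficients of the words $[i,\dots,i]$. In the vertex case every element of the target has the form $\prod_jf(q^jx)$. The map $\rho$ respects the gluing up to the sign $(-1)^{\ell-1}$, which is the same for all systems.

Let $\R_{w_0}:\cE_{q^{\ell-1}z}\ot\dots\ot\cE_z\to\cE_z\ot\dots\ot\cE_{q^{\ell-1}z}$ be the product of $R$-matrices along a reduced word for the longest permutation. Its factors are $\R(q^j)$ with $1\leq j\leq\ell-1$, so it is well defined.

\begin{lem}\label{kernel}
The kernel of $\rho$ on $\Gamma_z$ equals $\im\R_{w_0}$.
\end{lem}
\begin{proof}
For each $j$ we can choose the reduced word so that the last factor applied is $\R_{j,j+1}(q)$. Hence $\im\R_{w_0}\subset\Gamma_z$. By \eqref{special} the map $\rho\R_{w_0}$ contains the factor $\gamma(q^{\ell-1})=0$.

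For the opposite inclusion consider first a face system. Then $\Gamma_z$ has one basis vector for each left height and each multiset of letters. So it is enough to show that $\R_{w_0}$ does not kill a weakly increasing word with at least two different letters. Choose a reduced word that first reverses each block of equal letters. This multiplies the word by factors $\gamma(q^j)\neq0$ with $j\leq\ell-2$. The number of remaining factors equals the number of inversions of the reversed word. To reach the reversed word, each of them must transpose two different letters. So its coefficient is a single nonzero product.

For a vertex system choose $\phi_a$ regular on $\{\pi(z)\}$. Its map $L^{(\ell)}$ is an isomorphism compatible with $\R$ and $\rho$, which reduces the claim to the face case.
\end{proof}

By \eqref{RLL} and Lemma \ref{kernel}, for any module $M$ the map $L^{(\ell)}$ induces a map
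$$
\Fr(M):\bE_{z^\ell}\ot_\C M\to M\ot_\C\bE'_{z^\ell}.
$$
It is natural in $M$, and it is invertible at $\pi(z)$ if $M$ is regular on $\{\pi(z)\}$. We compose these maps from left to right, so that $\Fr(M\ot M')=\Fr(M)\Fr(M')$. For a face module
\begin{equation}\label{average}
\Fr(M)_{ij}=L_{ij}(z)L_{ij}(qz)\cdots L_{ij}(q^{\ell-1}z).
\end{equation}
Moreover, $\Fr(\phi_a)$ is the evaluation at the points $\lambda_i^\ell$, the map $\Fr(\psi_a)$ is its inverse, and $\Fr(\one_t)=\mathrm{diag}(t_i^\ell)$.

\begin{prop}\label{frobenius}
The map $\Fr(M)$ depends only on $z^\ell$, and its entries are endomorphisms of the module $M$. We have $\Fr(\cE_w)=1$. If $M$ is simple, then $\Fr(M)$ is a meromorphic isomorphism from $\bE$ to $\bE'$, tensored with the identity of $M$.
\end{prop}
\begin{proof}
The factors in \eqref{average} commute, which proves the first claim for face modules. The general case follows by tensoring with $\psi_a$ and $\phi_a$.

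Consider $\cE_w$ for a face system. For $i\neq j$ the operator $L_{ij}$ replaces the letter $j$ by $i$ and kills the other letters, so \eqref{average} vanishes. For $i=j$, \eqref{average} acts on each letter by a product of the form $\prod_{r=0}^{\ell-1}\gamma(q^rt)=1$. For a vertex system the equality $\Fr(\cE_w)=1$ follows from $\cE_w\ot\phi_a\cong\phi_a\ot\cE'_w$.

Naturality applied to \eqref{commute} now shows that the entries of $\Fr(M)$ commute with $L(w)$. They also preserve heights. The last claim follows from Schur's lemma.
\end{proof}

From now on, a statement such as $\Fr(M)=g$ includes the assertion that the entries of $\Fr(M)$ are scalars.

\subsection{Chains with a prescribed Frobenius}

\begin{prop}\label{chains}
For any two systems and any meromorphic isomorphism $g$ from $\bE$ to $\bE'$ which is holomorphic and invertible on $S$, there is an $S$-chain $G$ with $\Fr(G)=g$.
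\end{prop}
\begin{proof}
Call a bundle on $\oE$ \emph{good} if it comes from a system. By \cite{Ati57} and Lemma \ref{stable}, the good bundles are the stable bundles of rank $n$ and degree $-1$, and the sums of $n$ distinct line bundles of degree $0$. Both conditions are open in families.

Use $g$ to identify the rational sections of $\bE$ and $\bE'$. By a \emph{lattice} we mean a bundle with these rational sections which coincides with $\bE$ on $S$. Two lattices are \emph{adjacent} if one has colength one in the other.

By Riemann--Roch, every map from a stable bundle of degree $-1$ to a line bundle of degree $0$ is a multiple of the evaluation. So an inclusion of adjacent good lattices equals $\Fr(\phi_a\ot\one_t)$ with $\pi(a)\notin S$, and its inverse equals $\Fr(\one_{t^{-1}}\ot\psi_a)$. It is therefore enough to join $\bE$ and $\bE'$ by a path of adjacent good lattices. Using evaluation maps again, we see that a good lattice has a good neighbor differing from it at any prescribed point outside $S$. In particular, we may assume that both endpoints have degree $0$.

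A \emph{walk} is a path of adjacent lattices going alternately down and up. Two lattices $\cF,\cF'$ of equal degree are joined by a walk taking place at the points where they differ: go down towards $\cF\cap\cF'$, then up towards $\cF'$, and repeat. Let $\cF_0,\dots,\cF_N$ be such a walk between our endpoints, and let $T$ be the finite set where it takes place.

The walks of length $2r$ taking place outside $S\cup T$ form an irreducible variety. All $\cF_i$ agree outside $T$, so such a walk can be performed starting from each $\cF_i$. Denote its end by $\cF_i'$. Consider the following open conditions on the walk:
\begin{itemize}
\item all lattices visited from $\cF_0$ are good;
\item all lattices visited from $\cF_N$ are good;
\item $\cF_i'$ is good, for one given $i$.
\end{itemize}
Each of the first two holds for a walk going back and forth to a good neighbor. For the third, note that all bundles are trivial near $S\cup T$, so some good lattice of degree $\deg\cF_i$ coincides with $\cF_i$ on $S\cup T$. It is reached by a walk of any sufficiently large even length.

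Hence for large $r$ all conditions hold simultaneously. Walk from $\cF_0$ to $\cF'_0$, follow $\cF'_0,\dots,\cF'_N$, and walk back to $\cF_N$.
\end{proof}

\section{Highest weight theory}\label{hw-sect}

Throughout this section $M$ is a face module whose Frobenius is a scalar triangular matrix. We show that in the diagonal case simple modules are determined by their highest weights. For dynamical weight modules with $n=2$ the analogous theory is due to Felder and Varchenko \cite{FV96}.

\subsection{Weights}
We give $L_{ij}$ the \emph{degree} $e_i-e_j$ and the \emph{level} $j-i$. We call it \emph{raising} if $i<j$ and \emph{lowering} if $i>j$. Omitting the spectral parameters, which we take to be generic, \eqref{components} gives
\begin{align}
L_{kj}L_{il}&\in\mathrm{span}\{L_{ij}L_{kl},\ L_{il}L_{kj}\},\qquad i\neq k,\label{rows}\\
L_{il}L_{kj}&\in\mathrm{span}\{L_{ij}L_{kl},\ L_{kj}L_{il}\},\qquad j\neq l.\label{cols}
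\end{align}
The coefficients are functions of the heights and the spectral parameters, and they do not depend on $M$.

Call a product of entries \emph{normal} if its row indices weakly decrease from left to right and equal entries are adjacent. We can sort the rows by \eqref{rows}, and then the columns within each row by \eqref{cols}. So every product is a combination of normal products of the same degree.

Let $M^+$ be the joint kernel of the raising operators, and let $M_+$ be the quotient of $M$ by the images of the lowering operators. The operators $L_{kk}$ act on $M^+$. Indeed, for $i<j$ the product $L_{ij}L_{kk}$ is a combination of products ending with a raising operator, by \eqref{rows} if $i<k$ and by \eqref{cols} if $i\geq k$. In the same way they act on $M_+$.

\begin{lem}\label{nilpotent}
If $\Fr(M)_{ij}=0$ for $i<j$, then $M^+\neq0$. If $\Fr(M)_{ij}=0$ for $i>j$, then $M_+\neq0$. If $\Fr(M)$ is diagonal, then products of entries vanish in all but finitely many degrees.
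\end{lem}
\begin{proof}
Suppose that $\Fr(M)_{ij}=0$. The joint eigenvalues of the commuting operators $L_{ij}(z)$ are meromorphic functions, which vanish by \eqref{average}. So any product of $\dim M$ of these operators is zero.

A normal product of large positive level contains a long block of equal raising entries. Hence in the first case the products of positive level span a nilpotent algebra, which has a nonzero joint kernel. The other two claims follow in the same way.
\end{proof}

Let $i<k$. On $M^+$ and on $M_+$ the products $L_{ki}L_{ik}$ vanish, and \eqref{components} becomes
\begin{equation}\label{diagonal}
\gamma'_{ki}L_{kk}(z)L_{ii}(w)=\gamma_{ki}L_{ii}(w)L_{kk}(z).
\end{equation}
The operators $L_{ii}(z)$ are generically invertible by \eqref{average}. The coefficients in \eqref{diagonal} do not depend on $z$ and $w$. So the ratios $L_{ii}(z_0)^{-1}L_{ii}(z)$, which preserve heights, commute with all $L_{kk}(w)$. On a joint eigenspace of these ratios in $M^+$, or in the dual of $M_+$, we have
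$$
L_{ii}(z)=A_i(z)T_i,\qquad \prod_{r=0}^{\ell-1}A_i(q^rz)=\Fr(M)_{ii}(z^\ell),\qquad T_i^\ell=1,
$$
with scalar functions $A_i$ and constant operators $T_i$. We call $\alpha=(\Div A_1,\dots,\Div A_n)$ a \emph{weight} of $M^+$, respectively of $M_+$. Weights have the following properties.

\begin{enumerate}
\item[(W1)] We have $\pi_*\alpha_i=\Div\Fr(M)_{ii}$. If $M$ is regular on $S$, then $\alpha$ vanishes over $S$, since it is effective there and has zero push-forward.
\item[(W2)] If $\alpha,\alpha'$ are weights of $M^+,M'^+$, then $\alpha+\alpha'$ is a weight of $(M\ot M')^+$, and similarly for $M_+$. The tensor product of the two eigenspaces is nonzero because the $T_i$ reach all left and all right heights.
\item[(W3)] A weight of $M^+$ is a weight of $X^+$ for some $X\leq M$, and similarly for $M_+$.
\end{enumerate}

\subsection{Simple modules with diagonal Frobenius}

\begin{prop}\label{hw}
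Let $X$ be a simple face module with diagonal Frobenius. Then $X$ has a $\Z^n$-grading in which $L_{ij}$ has degree $e_i-e_j$. The spaces $X^+$ and $X_+$ have a single weight $\alpha(X)$, the same for both. The module $X$ is determined by $\Fr(X)$ and $\alpha(X)$.
\end{prop}
\begin{proof}
Let $\mathcal A_\nu\subset\End X$ be spanned by the products of degree $\nu$ multiplied by functions of the heights. By Burnside's theorem these subspaces span $\End X$. By Lemma \ref{nilpotent} the elements of $\mathcal A_\nu$ are nilpotent for $\nu\neq0$. So $\mathcal A_\nu$ and $\mathcal A_{\nu'}$ are orthogonal under the trace form unless $\nu+\nu'=0$, and the sum $\sum_\nu\mathcal A_\nu$ is direct. A $\Z^n$-grading of $\End X$ is induced by a grading of $X$.

Apply a normal product to a vector of $X^+$, and consider the first off-diagonal factor $L_{ij}$ that acts. If it is raising, the result is zero. If it is lowering, then all later factors lie in rows $\geq i$, so the first nonzero coordinate of the total degree is negative. Therefore a nonzero homogeneous subspace $N\subset X^+$, stable under the $L_{ii}$ and the functions of the heights, generates the sum of $N$ and lexicographically lower components. Since $X$ is simple, $N$ is the whole top component. Thus $X^+$ is the top component, it is irreducible under the $L_{ii}$ and the functions of the heights, and it has a single weight.

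The same argument applies to covectors, with the order in which $\nu>0$ if the last nonzero coordinate of $\nu$ is negative. It identifies $X_+$ with the top component for this order. Raising operators have positive degree in this order too, so this component is $X^+$.

Finally, $\Fr(X)$ and $\alpha(X)$ determine the functions $A_i$ up to roots of unity, which can be absorbed in $T_i$. Take a nonzero $v\in X^+$ of heights $(\lambda^0,\mu)$. The height $\mu$ is determined by $A_i(pz)/A_i(z)=\lambda^0_i/\mu_i$. The vectors $T_1^{k_1}\cdots T_n^{k_n}v$ with $0\leq k_i<\ell$ form a basis of $X^+$, on which the $L_{ii}$ act as prescribed by \eqref{diagonal}. Reducing to normal products, we see that the top component of $Av$ is determined for every product $A$ of entries. A simple module is determined by one nonzero matrix coefficient.
\end{proof}

We write $X(D,\alpha)$ for the simple module with diagonal Frobenius $D$ and weight $\alpha$. For instance, $X(1,0)=\one$.

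\begin{lem}\label{exterior}
In a face system the words $[1,\dots,k]$ lie in $(\Lambda^k_w)^+$. They have weight $\alpha_i=[w/q]-[w]$ for $i\leq k$ and $\alpha_i=0$ for $i>k$. Every tuple of divisors $\alpha$ with $\pi_*\alpha=0$ is a weight of $Q^+$, where $Q$ is a tensor product of modules $\Lambda^k_w$ with $\pi(w)\in\pi(\mathrm{supp}\,\alpha)$.
\end{lem}
\begin{proof}
A raising operator applied to $[1,\dots,k]$ gives zero or repeats a letter. If $i>k$, then $L_{ii}$ acts by a product of the constants $\gamma_{ij}$. If $i\leq k$, reorder the word so that it starts with $i$. Then $L_{ii}(z)$ acts by $\gamma(z/w)$ times such a product.

A divisor with zero push-forward is an integer combination of the divisors $[w/q]-[w]$. The coefficients can be made nonnegative, since these divisors sum to zero along a $q$-orbit. It remains to apply this to $\alpha_k-\alpha_{k+1}$, where $\alpha_{n+1}=0$, and to use (W2).
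\end{proof}

\section{Modules with disjoint singularities}\label{loc-sect}

Call a product $\cE_{w_1}\ot\dots\ot\cE_{w_d}$ with $d\geq0$ and $\pi(w_j)\notin S$ an \emph{$S$-vector product}. Call a module \emph{$S$-fused} if each of its composition factors is a composition factor of an $S$-vector product. In this section we show that chains are invertible up to $S$-fused modules. We then show that $S$-fused modules do not affect the behavior of a simple module over $S$.

\subsection{Inverting chains}

\begin{lem}\label{unit}
Let $P$ be a simple module from a vertex system to itself. If $P$ is regular everywhere and $\Fr(P)=1$, then $P\cong\one$.
\end{lem}
\begin{proof}
The map $L$ consists of isomorphisms $\cE^c\ot P(qc,qc')\to P(c,c')\ot\cE^{c'}$. By Lemma \ref{stable} we have $c=c'$ and $L=\mathrm{id}\ot T$ for a constant operator $T$. Finally, $T^\ell=\Fr(P)=1$.
\end{proof}

\begin{lem}\label{pairs}
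Let $\phi_a$ and $\psi_b$ connect the same two systems and be regular on $S$. Then $\psi_b\ot\phi_a$ and $\phi_a\ot\psi_b$ are $S$-fused. Moreover,
$$
\one\subset\phi_a\ot\psi_a,\qquad\one\subset(\psi_{aq^n}\ot\phi_a)^{\ot\ell}.
$$
\end{lem}
\begin{proof}
{\bf Step 1: The embeddings.} The sums $\sum_\mu v_\mu\ot v^*_\mu$, taken over all $\mu$ with a given $\Pi\mu$, span a copy of $\one$ in $\phi_a\ot\psi_a$. This is immediate from the definitions.

For $\psi_b$ we have $L([i]\ot v^*_{\lambda q^{e_i}})=v^*_\lambda\ot f_i$, where
$$
f_i(x)=\frac{\theta(xz/(b\lambda_i))}{\theta(z/b)}\prod_{j\neq i}\frac{\theta(x/\lambda_j)}{\theta(\lambda_i/\lambda_j)} .
$$
Let $b=aq^n$. Since $f_i(\lambda_j)=0$ for $j\neq i$, the vectors $v^*_\lambda\ot v_{q\lambda}$ span a submodule of $\psi_b\ot\phi_a$. On it $L_{ij}=0$ for $i\neq j$, and $L_{ii}$ is $\gamma(z/b)$ times a constant operator. The $\ell$-th tensor power of this submodule is simple and has Frobenius $1$ and weight $(\ell[b/q]-\ell[b])_i$ if the same $b$ is used in every factor. We therefore read the second embedding with the convention that the lifts advance from one factor to the next, that is,
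\begin{equation}\label{advance}
(\psi_{aq^n}\ot\phi_a)^{\ot\ell}:=\bigotimes_{r=0}^{\ell-1}\big(\psi_{aq^{n+r}}\ot\phi_{aq^r}\big),
\end{equation}
with the $\ell$ pairs taken in any order. The weights then sum to zero, and the product of our submodules is $\one$ by Proposition \ref{hw}.

{\bf Step 2: The module $\psi_b\ot\phi_a$.} It has Frobenius $1$ and is regular on $S$. By (W1) its composition factors are modules $X(1,\alpha)$ with $\pi_*\alpha=0$ and $\alpha$ vanishing over $S$. They are $S$-fused by Lemma \ref{exterior}, (W3) and Proposition \ref{hw}.

{\bf Step 3: A dual of the vector module.} Let $Q=\Lambda^n_{qa}\ot\dots\ot\Lambda^n_{q^{\ell-1}a}\ot\Lambda^n_a$. In a face system $Q$ is simple of weight $0$, so $Q\cong\one$. In the vertex system we get $Q\ot\phi\cong\phi\ot Q\cong\phi$ for any elementary module $\phi$ regular on $\{\pi(a)\}$. So $Q$ is regular everywhere, and $Q\cong\one$ by Lemma \ref{unit}. Put
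$$
U_a=\Lambda^n_{qa}\ot\dots\ot\Lambda^n_{q^{\ell-1}a}\ot\Lambda^{n-1}_a,\qquad w=aq^{n-1}.
$$
The module $U_a$ is $S$-fused, and the wedge product is a morphism $U_a\ot\cE_w\to\one$ which is a perfect pairing.

{\bf Step 4: The module $\phi_a\ot\psi_b$.} Put $\vartheta_\mu(x)=\prod_i\theta(qx/\mu_i)$. If $\mu=\nu q^{-e_i}$, then $\vartheta_\nu(\mu_i)=0$ and $\gamma(x/\mu_i)\vartheta_\nu(x)=\vartheta_\mu(x)$. Hence
$$
\big(\R(z/w)(f\ot\vartheta_\nu)\big)(x,\mu_i)=f(\mu_i)\,\vartheta_\mu(x).
$$
This says that $v_\mu\mapsto\vartheta_\mu\ot v_\mu$ is a morphism $\phi_{a/q}\to\cE_w\ot\phi_a$. Combining it with Step 3, we get a morphism
$$
U_a\ot\phi_{a/q}\to\phi_a,\qquad \eta\ot v_\mu\mapsto\langle\eta,\vartheta_\mu\rangle v_\mu .
$$
Apply it $d$ times, starting from $\one\subset\phi_b\ot\psi_b$. We obtain a morphism from an $S$-fused module to $\phi_{bq^d}\ot\psi_b$, whose image contains the sums
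$$
\sum_\mu\langle\eta_1,\vartheta_\mu\rangle\cdots\langle\eta_d,\vartheta_\mu\rangle\,v_\mu\ot v^*_\mu
$$
over all $\mu$ with a given $\Pi\mu$, for arbitrary functionals $\eta_j$. The functions $\vartheta_\mu$ are pairwise non-proportional, so this morphism is onto for large $d$. It remains to choose a large $d$ with $bq^d=a$.
\end{proof}

\begin{prop}\label{inverse}
For every $S$-chain $G$ there are $S$-chains $G^+$ and $G^-$ in the opposite direction such that
$$
\one\subset G^+\ot G,\qquad\one\subset G\ot G^-,
$$
and such that $G\ot Q\ot G^\pm$ and $G^\pm\ot Q\ot G$ are $S$-fused whenever $Q$ is.
\end{prop}
\begin{proof}
For $G=\one_t$ take $G^\pm=\one_{t^{-1}}$. For $G=\phi_a$ take $G^-=\psi_a$, and for $G=\psi_b$ take $G^+=\phi_b$. In the two remaining cases, order the pairs in \eqref{advance} so that the product ends with $\phi_a$, respectively starts with $\psi_b$, and delete this factor. By Lemma \ref{pairs} the embeddings exist, and $G\ot G^\pm$ and $G^\pm\ot G$ are $S$-fused.

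The claim for arbitrary $Q$ follows, because vector modules can be moved across any module without changing the composition factors. For a general chain put $(G_1\ot G_2)^\pm=G_2^\pm\ot G_1^\pm$ and use induction.
\end{proof}

\subsection{Locality for vertex systems}
The next argument is a version of Birkhoff factorization.

\begin{prop}\label{birkhoff}
Let $V$ be a simple $\B$-module regular off $S$, and let $P$ be an $S$-vector product. Every submodule of $P\ot V$ has the form $P'\ot V$ for a submodule $P'\subset P$. In particular, the composition factors of $P\ot V$ are the modules $P_1\ot V$ with $P_1\leq P$.
\end{prop}
\begin{proof}
In both $P$ and $V$ the ratio of the two heights is constant. So we may write $P\ot V=\bigoplus_cP_c\ot V_c$, where $c$ is the middle height. Let $N=\bigoplus_cN_c$ be a submodule. Abbreviate $\cE^{\ot\ell}=\cE_{z_1}\ot\dots\ot\cE_{z_\ell}$. For generic $z_1,\dots,z_\ell$ the map $L^{(\ell)}$ of $N$ factors as
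\begin{equation}\label{factor}
\cE^{\ot\ell}\ot N_c\xrightarrow{\ L_P^{(\ell)}\ }\cN\xrightarrow{\ L_V^{(\ell)}\ }N_c\ot\cE^{\ot\ell},\qquad \cN\subset P_c\ot\cE^{\ot\ell}\ot V_c .
\end{equation}

Let one variable $z_j$ vary, keeping the others fixed and generic. Then $\cN$ extends to a subbundle on $E$. The source, the target and the bundle containing $\cN$ are each a sum of copies of a stable bundle of slope $-1/n$. In particular, the divisor of the determinant of \eqref{factor} has degree zero. Let $e$ be the degree of its part not lying over $S$.

The first arrow in \eqref{factor} is an isomorphism over $S$, and the second one is an isomorphism elsewhere. Hence $\deg\cN-\deg(\cE^{\ot\ell}\ot N_c)=e$, and semistability gives $e\leq0$. By \eqref{commute} the module $N$ is also a submodule of $V\ot P$. The same argument for this order gives $-e\leq0$.

Thus $\cN$ has slope $-1/n$, so it is the tensor product of the $j$-th factor $\cE_{z_j}$ with a subspace independent of $z_j$. This holds for all $j$. Therefore $\cN=\cE^{\ot\ell}\ot_\C N'$ for a constant subspace $N'\subset P_c\ot V_c$ of dimension $\dim N_c$.

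The entries of $L_P^{(\ell)}$ map $N_c$ to $N'$. Since $\Fr(P)=1$, the identity is a linear combination of these entries, so $N'=N_c$. Consequently, the entries of $L_V^{(\ell)}$ preserve $N_c$. They generate $\End V_c$ because $V$ is simple, so $N_c=P'_c\ot V_c$. Finally, $P'=\bigoplus_cP'_c$ is a submodule, because $N$ is one and $L_V$ is generically invertible.
\end{proof}

\subsection{Locality for face systems}

\begin{lem}\label{corners}
Let $P$ be a subquotient of an $S$-vector product in a face system. At every point over $S$, each principal submatrix of $(L_{ij})$ is invertible, both over $\End P$ and over $(\End P)^{\mathrm{op}}$.
\end{lem}
\begin{proof}
Let $I$ be the set of indices. We must show that the maps $(v_i)\mapsto(\sum_{i\in I}L_{ij}v_i)_{j\in I}$ and $(v_j)\mapsto(\sum_{j\in I}L_{ij}v_j)_{i\in I}$ are bijective. This property passes to subquotients.

Let $P=\cE_w$ and $u=z/w$. The first map is the direct sum of $\R(u)$ on the words with both letters in $I$, and of the maps $[i,k]\mapsto\gamma_{ik}[k,i]$ for $k\notin I$. So it is bijective.

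The second map multiplies the letters $k\neq j$ in $v_j$ by $\gamma_{jk}$ and shifts their heights. On the letters $j$ in $v_j$ with a given left height $\nu$, it acts by the matrix $\big(\beta(u,q\nu_j/\nu_i)\big)_{i,j\in I}$. By Frobenius' elliptic Cauchy determinant formula, the determinant of this matrix is a nonzero constant times $\theta(uq^{|I|})/\theta(u)$. It does not vanish over $S$.

For $\cE_w\ot P'$ the submatrix is the product of the submatrices for $\cE_w$ and $P'$, plus the terms $L_{ik}\ot L_{kj}$ with $k\notin I$. The product preserves whether the letter in $\cE_w$ lies in $I$, while the extra terms move this letter into $I$. So both maps are block triangular, and we conclude by induction.
\end{proof}

\begin{prop}\label{leading}
Let $X$ and $X'$ be simple face modules with diagonal Frobenius. If $X'\subset P\ot X\ot Q$ with $P$ and $Q$ being $S$-fused, then $\alpha(X')=\alpha(X)$ over $S$.
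\end{prop}
\begin{proof}
We may assume that $P$ and $Q$ are simple. Let $\mathbf P,\mathbf X,\mathbf Q$ be the matrices $(L_{ij})$ of the three factors. By Lemma \ref{corners} there are Gauss decompositions
$$
\mathbf P=\mathbf P^-\mathbf P^0\mathbf P^+\ \text{ over }\End P,\qquad \mathbf Q=\mathbf Q^+\mathbf Q^0\mathbf Q^-\ \text{ over }(\End Q)^{\mathrm{op}} .
$$
The superscripts $+,0,-$ stand for upper unitriangular, diagonal and lower unitriangular matrices. All factors are holomorphic and invertible over $S$. The matrices with entries in $P\ot_\C X\ot_\C Q$ form a bimodule over these two matrix rings.

Take a nonzero $v\in X'^+$. The matrix $\mathbf P(\mathbf Xv)\mathbf Q$ is lower triangular, with diagonal entries $A'_i(z)T'_iv$. Hence $\mathbf P^+(\mathbf Xv)\mathbf Q^+$ is lower triangular, with diagonal entries $A'_i(z)(\mathbf P^0_{ii}\mathbf Q^0_{ii})^{-1}T_i'v$. Its $(i,j)$ entry is the sum of $\mathbf X_{ij}v$ and of terms in which the operator acting on $X$ has smaller level.

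Grade the tensor product by the level in $X$, using Proposition \ref{hw}. Let $v^0$ be the top component of $v$, and let $v_i^0$ be the component of $T'_iv$ of the same level. Comparing top components, we get
$$
\mathbf X_{ij}v^0=0\quad(i<j),\qquad \mathbf X_{ii}v^0=A'_i(z)(\mathbf P^0_{ii}\mathbf Q^0_{ii})^{-1}v_i^0 .
$$
By the first equation $v^0\in P\ot X^+\ot Q$, so $\mathbf X_{ii}v^0=A_i(z)T_iv^0$. The second equation then shows that $A_i/A'_i$ has no zeros or poles over $S$.
\end{proof}

\section{Classification}\label{class-sect}

We can now attach a lift to every simple $\B$-module and prove Theorem \ref{B}. After that we return to Belavin's $R$-matrix.

\subsection{The lift of a simple module}
Let $V$ be a simple $\B$-module regular off $S$, and put $\cL=\Fr(V)$. Let $G$ be an $S$-chain from a face system to $\B$, and let $H$ be an $S$-chain from $\B$ to a face system. We call $(G,H)$ \emph{admissible} if
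$$
\Fr(G)\,\cL\,\Fr(H)=D=\mathrm{diag}(d_1,\dots,d_n),\qquad \Div d_i=s_i\ \text{ on } S.
$$
The ring $\cO_S$ of rational functions on $\oE$ regular on $S$ is a principal ideal domain. So admissible pairs exist, by the Smith normal form and Proposition \ref{chains}.

\begin{prop}\label{label}
The part of $\alpha(X)$ lying over $S$ is the same for all admissible pairs and all $X\leq G\ot V\ot H$. It does not depend on $S$, and it is a lift for $\cL$. We denote it by $\alpha(V)$.
\end{prop}
\begin{proof}
{\bf Step 1: Independence of $X$.} Put $Y=G\ot V\ot H$. By Proposition \ref{inverse} we have $V\subset G^+\ot Y\ot H^-$, so
\begin{equation}\label{embedV}
V\subset G^+\ot X\ot H^-\qquad\text{for some } X\leq Y.
\end{equation}
Let $X'\leq Y$ be arbitrary. In the same way $X'\subset G\ot V_1\ot H$ for some $V_1\leq G^-\ot X'\ot H^+$. Then $V_1\leq(G^-\ot G)\ot V\ot(H\ot H^+)$, where both outer factors are $S$-fused. Moving vector modules across $V$ and applying Proposition \ref{birkhoff}, we find that $V_1\cong P\ot V$ for an $S$-fused module $P$. Together with \eqref{embedV} this gives
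$$
X'\subset(G\ot P\ot G^+)\ot X\ot(H^-\ot H).
$$
By Propositions \ref{inverse} and \ref{leading} we have $\alpha(X')=\alpha(X)$ over $S$. Denote this common part by $\alpha^{G,H}$.

{\bf Step 2: Triangular moves.} Suppose that $(G_1\ot G,H\ot H_1)$ is also admissible, where $\Fr(G_1)$ and $\Fr(H_1)$ are both upper or both lower triangular. By Lemma \ref{nilpotent} and (W1)--(W3), the module $G_1\ot X\ot H_1$ has a composition factor whose weight equals $\alpha(X)$ over $S$. So such a move does not change $\alpha^{G,H}$.

In particular, $\alpha^{G,H}$ depends only on $\Fr(G)$ and $\Fr(H)$. Indeed, if $(\tilde G,\tilde H)$ has the same Frobenius maps, then $G_1=\tilde G\ot G^+$ and $H_1=H^-\ot\tilde H$ have Frobenius $1$, and $\tilde G\ot V\ot\tilde H\subset G_1\ot Y\ot H_1$.

{\bf Step 3: Independence of $(G,H)$.} Trivialize the line bundles of all face systems over $\cO_S$. For a second admissible pair we have $\Fr(\tilde G)=g\Fr(G)$ and $\Fr(\tilde H)=\Fr(H)h$, with $gDh=\tilde D$ and $D^{-1}\tilde D\in GL_n(\cO_S)$. Hence $g$ lies in the group
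$$
K=GL_n(\cO_S)\cap D\,GL_n(\cO_S)D^{-1}.
$$
Since $s_1\leq\dots\leq s_n$, this group contains all upper triangular elements of $GL_n(\cO_S)$. For a generic constant upper unitriangular matrix $\nu$, the leading principal minors of $\nu g$ are units. So $g=\nu^{-1}g^-g^+$ with $g^+$ upper and $g^-$ lower triangular, and all three factors lie in $K$.

By Proposition \ref{chains}, each triangular $k\in K$ gives a triangular move with $\Fr(G_1)=k$ and $\Fr(H_1)=D^{-1}k^{-1}D$. Three such moves, followed by one with $\Fr(H_1)=D^{-1}\tilde D$, lead to the Frobenius maps of $(\tilde G,\tilde H)$.

{\bf Step 4: Independence of $S$.} If $S\subset S'$, then a pair admissible for $S'$ is admissible for $S$, and the weights vanish over $S'\setminus S$ by (W1). Property (W1) also gives $\pi_*\alpha_i(V)=s_i$.
\end{proof}

\subsection{Simple $\B$-modules}

\begin{theo}\label{mainTheo}
The map $V\mapsto(\Fr(V),\alpha(V))$ is a bijection between isomorphism classes of simple $\B$-modules and pairs $(\cL,\alpha)$, where $\cL$ is a meromorphic automorphism of $\bE$ and $\alpha$ is a lift for $\cL$.
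\end{theo}
\begin{proof}
{\bf Injectivity.} Let $V$ and $V'$ have the same invariants. Choose $S$ such that both are regular off $S$, and an admissible pair $(G,H)$. Take any $X\leq G\ot V\ot H$. By \eqref{embedV} there is $X'\leq G\ot V'\ot H$ with $V'\subset G^+\ot X'\ot H^-$.

The modules $X$ and $X'$ have the same Frobenius. The difference $\alpha(X')-\alpha(X)$ has zero push-forward and vanishes over $S$. By Lemma \ref{exterior}, (W2), (W3) and Proposition \ref{hw}, we have $X'\leq Q\ot X$ for an $S$-fused module $Q$. Therefore
$$
V'\leq(G^+\ot Q\ot G)\ot V\ot(H\ot H^-).
$$
As before, Propositions \ref{inverse} and \ref{birkhoff} give $V'\cong P\ot V$ for a simple $S$-fused module $P$. This module is regular on $S$. It is also regular off $S$, because $V$ and $V'$ are. By Lemma \ref{unit} we have $P\cong\one$.

{\bf Surjectivity.} Let $(\cL,\alpha)$ be given. By Proposition \ref{chains} with empty $S$, some chain has Frobenius $\cL$. Let $V_0$ be one of its composition factors. Lemma \ref{exterior} gives a product $Q$ of exterior powers which in a face system has the weight $\alpha-\alpha(V_0)$. We use the same letter for the corresponding $\B$-module.

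Choose $S$ such that $V_0$ and $Q$ are regular off $S$, and an admissible pair $(G,H)$. The module
$$
G\ot(Q\ot V_0)\ot H\cong Q\ot(G\ot V_0\ot H)
$$
has a composition factor whose weight equals $\alpha$ over $S$, by (W2) and (W3). Hence $\alpha(V)=\alpha$ for some $V\leq Q\ot V_0$, and $\Fr(V)=\cL$.
\end{proof}

For a simple $\B$-module $V$ let $\kappa(V)\in q^\Z$ be the ratio of its right and left heights. We can read it off from the quantum determinant.

\begin{prop}\label{qdet}
We have $\kappa(V)=1$ if and only if $\delta(\alpha(V))$ is principal.
\end{prop}
\begin{proof}
For any module $M$ let $\Delta_M(z):\Lambda^n_z\ot M\to M\ot\Lambda^n_z$ be the map induced by $L^{(n)}$. We view it as an operator on $M$, using the basis \eqref{vander} in vertex systems and the word $[n,\dots,1]$ in face systems. By \eqref{vander}, for $\phi_a$ and $\psi_a$ it equals $\theta(z/a)^{\pm1}$ times a constant invertible operator. So for an $S$-chain it is a constant invertible operator times a function without zeros or poles over $S$.

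Let $X$ be a simple submodule of $G\ot V\ot H$, and let $0\neq v\in X^+$. In the expansion of $\Delta_X(z)v$ the entry from row $1$ acts first, then the one from row $2$, and so on. The column indices must be distinct, and raising operators kill $X^+$. So only the diagonal term survives, and $\Delta_X(z)v$ equals $\prod_iA_i(q^{n-i}z)$ times a constant vector.

Since $\Delta$ is multiplicative, there are nonzero constant vectors $v_1,v_2$ with
$$
(1\ot\Delta_V(z)\ot1)v_1=d(z)v_2,\qquad \Div d=\delta(\alpha(V))\ \text{ over } S.
$$
The function $d$ has no other zeros or poles, as $V$ is regular off $S$. By \eqref{vander} we have $d(pz)=\kappa(V)^{-1}d(z)$. Hence $\Div d$ is principal exactly when $\kappa(V)=1$.
\end{proof}

\begin{cor}\label{special-cases}
Let $V$ be a simple $\B$-module.
\begin{enumerate}
\item We have $\Fr(V)=1$ if and only if $V$ is a composition factor of a tensor product of vector modules.
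\item Suppose that the poles of $L$ are bounded by a divisor $Z$ and that $s_1=\dots=s_{n-1}=-\pi_*Z$. Then $V$ is determined by $Z$, $\Fr(V)$ and $\delta(\alpha(V))$.
\end{enumerate}
\end{cor}
\begin{proof}
For (1) take $V_0=\one$ in the proof of surjectivity. In (2) the divisors $\alpha_i(V)+Z$ are effective, and they have zero push-forward for $i<n$. So $\alpha_i(V)=-Z$ for $i<n$.
\end{proof}

\begin{rem}
Part (2) is the elliptic counterpart of the uniqueness statement in \cite[Theorem 1]{Tar93}. It shows that simple tensor products of this kind with the same invariants are isomorphic, regardless of how the zeros of the quantum determinant are distributed among the factors.
\end{rem}

\subsection{Belavin's $R$-matrix}
Identify $\C^n$ with $\Theta(1)$. For $z=\xi^n$ consider the isomorphisms
$$
\tau_k(\xi):\Theta(q^k/z)\to\Theta(1),\qquad f(x)\mapsto f(x\zeta^k/\xi).
$$
Felder and Pasquier \cite{FP94} showed that
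$$
\R^B(\xi_1/\xi_2)=\big(\tau_k(\xi_2)\ot\tau_{k+1}(\xi_1)\big)\,\R(\xi_1^n/\xi_2^n)\,\big(\tau_k(\xi_1)\ot\tau_{k+1}(\xi_2)\big)^{-1}
$$
is, up to a scalar factor, Belavin's $R$-matrix composed with the flip. It does not depend on $k$.

We call an $L$-operator \emph{elliptic} if $\tau_0(\xi)^{-1}L(\xi)\tau_0(\xi)$ depends only on $z$ and defines a meromorphic bundle map $\cE^1\ot M\to M\ot\cE^1$. Explicitly, the shifts $\xi\mapsto e^{2\pi i/n}\xi$ and $\xi\mapsto p^{1/n}\xi$ conjugate $L$ by the two generators of the Heisenberg group acting on $\Theta(1)$. The same property then holds for all $\tau_k$ and $\cE^{q^k}$.

\begin{lem}\label{automatic}
An irreducible $L$-operator, meromorphic in $\log\xi$, is a scalar function times an elliptic one.
\end{lem}
\begin{proof}
Let $L'$ be obtained from $L$ by one of the two shifts followed by the inverse conjugation. Since $\R$ is a bundle map, \eqref{ordRLL} also holds with $L'(\xi_2)$ in place of $L(\xi_2)$. So $Z=L(\xi_2)^{-1}L'(\xi_2)$ satisfies
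$$
L_{23}(\xi_1)\R^B_{12}(\xi_1/\xi_2)Z_{23}=Z_{12}L_{23}(\xi_1)\R^B_{12}(\xi_1/\xi_2).
$$
The residue of $\R^B$ at $\xi_1=\xi_2$ is a nonzero scalar. Hence $Z_{12}=L_{23}Z_{23}L_{23}^{-1}$ acts trivially on the first factor, that is, $Z=1\ot Z'$. The same relation now shows that $Z'$ commutes with $L(\xi_1)$, so it is a scalar.

Thus $L'$ is a scalar function times $L$ for both shifts. Dividing $L$ by a nonzero entry of $\tau_0^{-1}L\tau_0$, taken in a meromorphic frame of $\cE^1$, we get an elliptic $L$-operator.
\end{proof}

Let $\sigma$ be the substitution $F(x)\mapsto F(\zeta^\ell x)$ in the fibers of the bundle $\bE$ of $\B$. It changes the gluing only by a constant. So conjugation by $\sigma$ acts on meromorphic automorphisms of $\bE$ and preserves their Smith divisors. If the order of $\zeta$ is prime to $n$, then $\zeta^\ell=1$ and $\sigma=1$.

\begin{theo}\label{ordTheo}
Irreducible elliptic $L$-operators, up to isomorphism and a constant factor, are in bijection with the pairs $(\cL,\alpha)$ of Theorem \ref{mainTheo} for which $\delta(\alpha)$ is principal, modulo the relations $\cL\sim t\cL$ for $t\in\C^\times$ and $\cL\sim\sigma\cL\sigma^{-1}$.
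\end{theo}
\begin{proof}
Let $m$ be the order of $\zeta$. Consider elliptic $L$-operators with a grading $M=\bigoplus_{k\in\Z/m}M_k$ in which $L$ has degree $-1$. The $m$-th roots of unity act on $L$-operators by rescaling. By Clifford theory for this cyclic group, its orbits on irreducible $L$-operators correspond bijectively to simple graded $L$-operators up to a shift of the grading.

Conjugation by the maps $\tau_k$ turns a graded $L$-operator into a family of bundle maps
\begin{equation}\label{unfold}
\cE^{q^k}\ot M_{k+1}\to M_k\ot\cE^{q^k}
\end{equation}
satisfying \eqref{RLL}. So a simple $\B$-module $V$ with $\kappa(V)=1$ gives a graded $L$-operator with $M_k=V(q^k,q^k)$. It is simple, because a nonzero entry of the Frobenius identifies $M_{k+\ell}$ with $M_k$ and is a combination of products of entries of $L$.

Conversely, let $M$ be a simple graded $L$-operator. The construction of the Frobenius map and the proof of Proposition \ref{frobenius} apply to \eqref{unfold}. They give a nonzero operator $M_{k+\ell}\to M_k$ commuting with these maps. By Schur's lemma such an operator is invertible and unique up to a scalar, and we can normalize it so that its $(m/\ell)$-th power is $1$. Hence $M$ comes from a simple $\B$-module $V$ with $\kappa(V)=1$, and $V$ is unique up to rescaling $L$ by a constant.

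Rescaling $L$ by $t$ multiplies $\Fr(V)$ by $t^\ell$ and preserves $\alpha(V)$. A shift of the grading transports $V$ by $\tau_k^{-1}\tau_{k+1}$, which is the substitution $f(x)\mapsto f(\zeta x)$. This conjugates $\Fr(V)$ by $\sigma$. It also takes admissible pairs to admissible pairs, dividing all face heights by $\zeta$, and it leaves the operators $L_{ij}$ on $G\ot V\ot H$ unchanged. So it preserves $\alpha(V)$. The claim now follows from Theorem \ref{mainTheo} and Proposition \ref{qdet}.
\end{proof}

\end{document}
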